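\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\s}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Om}{\Omega^+_{N,\sigma}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Repulsion from a random wall]{Interface repulsion from a quenched random wall:\\ a short proof}
\author{Claude}
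\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be the harmonic crystal on $\Z^d$, $d\ge3$, and let $\sg$ be an independent IID field with an approximately Gaussian upward tail. Bertacchi and Giacomin determined the exponential asymptotics of the probability that $\s$ lies above $\sg$ in a large region, and showed that the {\sl quenched} and {\sl annealed} rates agree. We give a short proof of their theorem. In the lower bound the disorder is handled by one first moment. In the upper bound the cost of the wall at each site is compared with a parabola, which leaves one Gaussian integral. Their assumption on the downward tail of $\sg$ is not needed, as they expected. The same computation gives the height of the conditioned interface, and it covers sub--Gaussian and super--Gaussian walls.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The field}
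Let $d\ge3$ and let $G(x,y)$ be the expected number of visits to $y$ of the simple random walk on $\Z^d$ started at $x$. The {\sl harmonic crystal} is the centered Gaussian field $\s=\{\s_x\}_{x\in\Z^d}$ with covariance $G(\cdot,\cdot)$. We write $\Prob$ and $\E$ for its law and expectation, and $G=G(0,0)$. By \cite[Theorem~1.5.4]{La} there is $R_d\in(0,\infty)$ such that
\begin{equation}\label{eq:green}
G(x,y)=(R_d+o(1))\,|x-y|^{2-d}\qquad\text{as }|x-y|\to\infty .
\end{equation}

Throughout, $D\subset\R^d$ is a bounded domain with piecewise smooth boundary that contains the origin, and $D_N=ND\cap\Z^d$. For $f\in L^\infty(D)$ set
\[
\cE(f)=\int_D\!\int_D f(r)f(r')R_d|r-r'|^{2-d}\dd r\dd r',
\qquad J(f)=\int_Df-\frac12\,\cE(f).
\]
The Newtonian capacity of $D$ has the two classical expressions
\begin{equation}\label{eq:cap}
\Capa(D)=\inf\Big\{\frac{\|\nabla u\|_2^2}{2d}:\ u\in C_0^\infty(\R^d),\ u\ge0,\ u=1\text{ on }D\Big\}
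=2\sup_{f\in L^\infty(D)}J(f),
\end{equation}
see \cite[Lemma~A.8]{BD}. Optimizing over the multiples of $f$ turns the second one into the usual $\sup_f(\int_D f)^2/\cE(f)$. It is also classical that the supremum may be restricted to the set $\cC$ of nonnegative bounded continuous functions on $D$.\footnote{By dominated convergence it is enough to consider $g\in L^\infty(D)$ with compact support in $D$. Take a compact neighborhood $K\subset D$ of that support. The equilibrium measure of $K$ has potential at most $1$ everywhere and equal to $1$ in the interior of $K$ \cite[Ch.~II]{Lan}. Mollifying it gives $f\in\cC$ whose potential is at most $1$, and equals $1$ on the support of $g$. Then $\cE(f)\le\int_D f$ and $0\le\cE(f-g)=\cE(f)-2J(g)$, so $J(g)\le\cE(f)/2\le J(f)$.}

\subsection{Entropic repulsion from a flat wall}
Bolthausen, Deuschel and Zeitouni \cite{BDZ} proved, for a cube $D$, that
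\[
\log\Prob(\s_x\ge0\text{ for all }x\in D_N)=-(2G\,\Capa(D)+o(1))\,N^{d-2}\log N .
\]
Conditioned on this event, the field sits at height about $\sqrt{4G\log N}$ \cite{BDZ,DG}. Informally, lifting the field by $h$ over $D_N$ costs $\frac12\Capa(D)h^2N^{d-2}$, while pushing up the sites that are still below the wall costs about as much as their number. So the field rises until a given site violates the constraint with probability about $N^{-2}$.

\subsection{The random wall}
Bertacchi and Giacomin \cite{BG} replaced the flat wall by a field $\sg=\{\sg_x\}_{x\in\Z^d}$ independent of $\s$. Its law and expectation are $\bP$ and $\bE$. We assume:
\begin{itemize}
\item[H.1] {\it Independence}: the $\sg_x$ are IID, with values in $[-\infty,\infty)$ and $\bP(\sg_0>-\infty)>0$.
\item[H.2] {\it Almost Gaussian upward tail}: $\lim_{r\to\infty}r^{-2}\log\bP(\sg_0>r)=-1/(2Q)$ for some $Q>0$.
\end{itemize}
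In \cite{BG} it is also assumed that $\bE(\sg_0^-)<\infty$. The authors expect this to be unnecessary, even when the wall is present only at a positive fraction of the sites \cite[\S1.6]{BG}. That case is included here through the value $-\infty$. The event of interest is
\[
\Om=\{\s_x\ge\sg_x\text{ for all }x\in D_N\}.
\]
Its {\sl quenched} probability is $\Prob(\Om)$, a function of $\sg$. Its {\sl annealed} probability is $\bP\otimes\Prob(\Om)$.

\subsection{Main results: almost Gaussian tails}
The following is the main theorem of \cite{BG}, without the assumption on $\sg_0^-$.

\begin{teo}\label{th:main}
Assume {\rm H.1} and {\rm H.2}. Then, $\bP$--a.s.,
\[
\lim_{N\to\infty}\frac{\log\Prob(\Om)}{N^{d-2}\log N}
=\lim_{N\to\infty}\frac{\log\bP\otimes\Prob(\Om)}{N^{d-2}\log N}
=-2(G+Q)\,\Capa(D).
\]
\end{teo}

We will work with the height and the speed
\[
h_N=\sqrt{4(G+Q)\log N},\qquad v_N=N^{d-2}h_N^2 .
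\]
In these terms Theorem~\ref{th:main} reads
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\log\Prob(\Om)}{v_N}
=\lim_{N\to\infty}\frac{\log\bP\otimes\Prob(\Om)}{v_N}
=-\frac{\Capa(D)}2\qquad\bP\text{--a.s.}
\end{equation}
The proof also locates the conditioned field. Let
\[
A_N(\eps)=\Big\{\frac1{|D_N|}\sum_{x\in D_N}|\s_x-h_N|\ge\eps h_N\Big\}.
\]

\begin{teo}\label{th:height}
Assume {\rm H.1} and {\rm H.2}. Then, $\bP$--a.s., for every $\eps>0$
\begin{equation}\label{eq:height}
\limsup_{N\to\infty}\frac1{v_N}\log\Prob\big(A_N(\eps)\,\big|\,\Om\big)<0 .
\end{equation}
\end{teo}

Outside $A_N(\eps\delta)$, the fraction of sites of $D_N$ with $|\s_x/h_N-1|\ge\eps$ is at most $\delta$. Hence this fraction tends to $0$ in conditional probability, which is \cite[Theorem~1.2]{BG}.

\subsection{Lighter and heavier tails}
The next statement contains \cite[Theorem~1.3]{BG}.

\begin{teo}\label{th:other}
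Assume {\rm H.1}. Then \eqref{eq:main} and \eqref{eq:height} hold $\bP$--a.s., with $v_N=N^{d-2}h_N^2$, in each of the following cases.
\begin{enumerate}
\item $r^{-2}\log\bP(\sg_0>r)\to-\infty$ as $r\to\infty$, and $h_N=\sqrt{4G\log N}$.
\item $r^{-2\beta}\log\bP(\sg_0>r)\to-1/(2Q)$ as $r\to\infty$, for some $\beta\in(0,1)$ and $Q>0$, and $h_N=(4Q\log N)^{1/(2\beta)}$.
\end{enumerate}
\end{teo}

\subsection{On the strategy of proof and on related work}
We keep the outer frame of \cite{BG}: a quenched lower bound and an annealed upper bound, from which the other two bounds follow at once. We also keep the two usual starting points. For the lower bound this is the FKG inequality together with a macroscopic shift \cite{BDZ,DG,BG}. For the upper bound it is conditioning outside a family of small boxes \cite{BDG,BG}. What changes is the work that comes after.

\begin{enumerate}
\item {\it Lower bound.} In \cite{BG} the wall is cut into levels and the size of each level set is controlled by Bennett's inequality. The top level gets its own change of measure, and $G+Q$ emerges from an optimization over the levels. Here we note that the logarithm of the FKG bound is a sum of one--site terms, and we take its expectation. The constant $G+Q$ comes from the tail of $\sg_0-\s_0$, as was observed in \cite[\S1.6]{BG} for the annealed model with a Gaussian wall.

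\item {\it Upper bound.} The conditioning shows that {\sl most} local means of $\s$ must be high. The difficulty is that the remaining ones could be very negative and spoil a linear statistic. In \cite{BG} they are bounded below by means of the wall. This takes a second partition into macroscopic cells, two exceptional events, a $\sg$--dependent set of good sites, a variance estimate uniform in that set, and the assumption on $\sg_0^-$. We replace all of this by the elementary inequality \eqref{eq:parabola}. It charges a very negative mean $t$ to the term $t^2/N^2$, which the Gaussian measure absorbs at negligible cost.
\end{enumerate}

We know of no proof of Theorem~\ref{th:main} other than that of \cite{BG}, but there are recent approaches to neighboring problems. Chiarini and Pasqui \cite{CP} treat a flat wall for the field with random conductances, by coarse graining and a solidification estimate for capacities. Feldheim, Feldheim and Muirhead \cite{FFM} treat a flat wall for a wide class of stationary Gaussian fields, by spectral decomposition and smoothing. Applied to $\s-\sg$, their theorem gives the annealed limit when $\sg$ is Gaussian and $D$ is a ball. Li and Shi \cite{LS} obtain finer asymptotics for a flat wall near the level $-\sqrt{4G\log N}$, from a local Poisson approximation and an $L^2$ large deviation principle for the harmonic part of the field. These works have aims that we do not address, and none of their machinery is used below.

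That the square of the field is under control at speed $N^{d-2}$ goes back to \cite{BD}, and the use of $L^2$ in \cite{LS} is the closest in spirit to our quadratic term. Here an exact formula takes the place of the large deviation principle. Finally, in Section~\ref{sec:height} we perturb the optimal linear statistic to locate the conditioned field. This is a known device, see for example \cite{CN}.

\subsection{Overview, notation and preliminaries}
Theorem~\ref{th:main} is proved in Sections~\ref{sec:lb} and~\ref{sec:ub}, Theorem~\ref{th:height} in Section~\ref{sec:height}, and Theorem~\ref{th:other} in Section~\ref{sec:other}.

We write $\|x\|=\max_i|x_i|$ for $x\in\Z^d$. The letter $C$ denotes constants that do not depend on $N$ or on the realization of $\sg$. Besides \eqref{eq:green} and \eqref{eq:cap}, we use two standard properties of $\s$.
\begin{itemize}
\item {\it FKG inequality} \cite{Pi}: increasing events of a Gaussian vector with nonnegative covariances are nonnegatively correlated.
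\item {\it Markov property} (see e.g.\ \cite[\S1]{Sz}): for finite $U\subset\Z^d$, the field $\s-\E[\s\,|\,\s_y,\ y\notin U]$ is centered Gaussian and independent of $\{\s_y\}_{y\notin U}$. Its covariance is the Green function of the walk killed on leaving $U$.
\end{itemize}
Hypothesis H.2 enters only through the finiteness of the moments of $\sg_0^+$ and the following one--site estimate.

\begin{lem}\label{th:site}
Let $\zeta_N\sim\mathcal N(0,g_N)$ be independent of $\sg_0$, with $g_N\to G$. For every $c>0$,
\[
P(\sg_0-\zeta_N>c\,h_N)=N^{-2c^2+o(1)} .
\]
\end{lem}

\begin{proof}
Let $t=c\,h_N$, so that $t^2/(2(G+Q))=2c^2\log N$. The event occurs if $\sg_0>Qt/(G+Q)$ and $-\zeta_N>Gt/(G+Q)$. By H.2 and independence this gives the lower bound. Conversely, on the event the Cauchy--Schwarz inequality gives
\[
\frac{t^2}{g_N+Q}\le Y:=\frac{(\sg_0^+)^2}Q+\frac{\zeta_N^2}{g_N}.
\]
For $\gamma\in(0,1)$ the expectation of $e^{\gamma Y/2}$ is finite by H.2, and it does not depend on $N$. Apply Markov's inequality and let $\gamma\nearrow1$.
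\end{proof}

\section{The lower bound: quenched (and annealed) estimates}\label{sec:lb}

\begin{pro}\label{th:lb}
$\bP$--a.s., $\ \liminf_{N}v_N^{-1}\log\Prob(\Om)\ge-\Capa(D)/2$.
\end{pro}

\begin{proof}
Fix $c>1$ and set
\[
a_N=c\,h_N,\qquad B_N=\{\s_x+a_N\ge\sg_x\text{ for all }x\in D_N\}.
\]

\noindent{\it Step 1: the lifted field clears the wall at small cost.}
The function $W(t)=-\log\Prob(\s_0\ge t)$, with $W(-\infty)=0$, is increasing and satisfies
\[
0\le W(t)\le C\,(1+(t^+)^2)\,\Prob(\s_0<t).
\]
For $t\le0$ this is $-\log(1-p)\le2p$ on $[0,1/2]$. For $t>0$ it is the Gaussian tail estimate $W(t)\le C(1+t^2)$. Since $\sg_0^+$ has all moments, H\"older's inequality with an exponent $q>1$ close to $1$ and Lemma~\ref{th:site} give $\delta>0$ such that
\begin{equation}\label{eq:mean}
\bE\,W(\sg_0-a_n)\le C\,\big[\bP\otimes\Prob(\sg_0-\s_0>a_n)\big]^{1/q}\le C\,n^{-2-\delta},\qquad n\ge1 .
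\end{equation}
Choose an integer $R$ with $D\subset[-R,R]^d$, let $n(x)$ be the least integer $n\ge1$ with $\|x\|\le Rn$, and set
\[
S=\sum_{x\in\Z^d}n(x)^{2-d}\,W(\sg_x-a_{n(x)}).
\]
At most $Cn^{d-1}$ sites have $n(x)=n$. So $\bE S\le C\sum_nn^{-1-\delta}<\infty$ by \eqref{eq:mean}, and $S<\infty$ a.s. Fix such a $\sg$. Since $n(x)\le N$ on $D_N$, the FKG inequality gives, for all $N$,
\begin{equation}\label{eq:cheap}
\Prob(B_N)\ge\exp\Big(-\sum_{x\in D_N}W(\sg_x-a_N)\Big)\ge\exp(-SN^{d-2}).
\end{equation}

\smallskip
\noindent{\it Step 2: the cost of the lift.}
Take $u$ as in \eqref{eq:cap} and set $\psi_x=u(x/N)$ and $Z=-\sum_x(\Delta\psi)_x\s_x$, where $(\Delta\psi)_x=\frac1{2d}\sum_{|e|=1}(\psi_{x+e}-\psi_x)$. As $G(\cdot,\cdot)$ inverts $-\Delta$,
\[
\E(Z\s_x)=\psi_x,\qquad
\var(Z)=-\sum_x\psi_x(\Delta\psi)_x=N^{d-2}\Big(\frac{\|\nabla u\|_2^2}{2d}+o(1)\Big).
\]
Thus the law of $\s-a_N\psi$ has density $\exp(-a_NZ-a_N^2\var(Z)/2)$ with respect to $\Prob$. Since $\psi=1$ on $D_N$,
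\[
\Prob(\Om)=\Prob(\s-a_N\psi\in B_N)=e^{-a_N^2\var(Z)/2}\;\E\big[e^{-a_NZ};B_N\big].
\]
Now $\Prob(Z>\sqrt{a_N}\,N^{d-2})\le\exp(-a_NN^{d-2}/C)$, and by \eqref{eq:cheap} this is less than $\Prob(B_N)/2$ for large $N$. Therefore
\[
\E\big[e^{-a_NZ};B_N\big]\ge\tfrac12\exp\big(-(a_N^{3/2}+S)N^{d-2}\big)=e^{-o(v_N)} .
\]
The lower limit in the statement is thus at least $-c^2\|\nabla u\|_2^2/(4d)$. Optimize over $u$ and let $c\searrow1$ along a sequence.
\end{proof}

\begin{cor}\label{th:lbann}
$\liminf_Nv_N^{-1}\log\bP\otimes\Prob(\Om)\ge-\Capa(D)/2$.
\end{cor}

\begin{proof}
For $\eta>0$ the random variable $e^{(\Capa(D)/2+\eta)v_N}\,\Prob(\Om)$ tends to infinity a.s. By Fatou's lemma so does its expectation.
\end{proof}

\section{The upper bound: annealed (and quenched) estimates}\label{sec:ub}

\begin{pro}\label{th:ub}
$\limsup_Nv_N^{-1}\log\bP\otimes\Prob(\Om)\le-\Capa(D)/2$.
\end{pro}

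\begin{proof}
Fix $c\in(0,1)$ and $f\in\cC$, and set $a_N=c\,h_N$. Let $L=2\lceil\log N\rceil$ and $\La=(z+L\Z^d)\cap D_N$. For this proof $z=0$ suffices, but all the estimates are uniform in $z\in\Z^d$.

\smallskip
\noindent{\it Step 1: conditioning.}
The boxes $\{y:\|y-x\|<L/2\}$, $x\in\La$, are disjoint and no two are adjacent. The Markov property, applied to their union, gives
\[
\s_x=m_x+\xi_x,\qquad x\in\La .
\]
Here $m$ is a centered Gaussian vector, the $\xi_x$ are IID $\mathcal N(0,g_N)$ and independent of $m$, and $g_N\to G$ because $L\to\infty$. By Lemma~\ref{th:site} there is $\delta>0$ such that, for large $N$,
\[
p_N:=\bP\otimes\Prob(\sg_x-\xi_x>a_N)\ge N^{-2+\delta}.
\]
Given $m$, the events $\{\s_x\ge\sg_x\}=\{\sg_x-\xi_x\le m_x\}$, $x\in\La$, are independent. Those with $m_x\le a_N$ have probability at most $1-p_N$. Hence
\begin{equation}\label{eq:cond}
\bP\otimes\Prob(\Om\,|\,m)\le\exp\Big(-p_N\sum_{x\in\La}\one_{\{m_x\le a_N\}}\Big).
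\end{equation}

\smallskip
\noindent{\it Step 2: a parabola.}
If $\lambda\ge0$ and $\lambda a_N+\lambda^2N^2/4\le p_N$, then for all $t\in\R$
\begin{equation}\label{eq:parabola}
-p_N\one_{\{t\le a_N\}}\ \le\ \frac{t^2}{N^2}-\lambda(a_N-t)^+\ \le\ \frac{t^2}{N^2}+\lambda(t-a_N).
\end{equation}
This is obvious for $t>a_N$. For $t\le a_N$ the last two expressions agree, and the minimum of the last one over $\R$ is $-\lambda a_N-\lambda^2N^2/4$. At the site $x$ we use \eqref{eq:parabola} with
\[
\lambda_x=a_NL^dN^{-2}f(x/N).
\]
This is allowed for large $N$, since $\lambda_xa_N+\lambda_x^2N^2/4\le N^{-2+o(1)}$ uniformly in $x$. By \eqref{eq:cond},
\begin{equation}\label{eq:I}
\bP\otimes\Prob(\Om)\le I_N(f):=\E\exp\sum_{x\in\La}\Big(\frac{m_x^2}{N^2}+\lambda_x(m_x-a_N)\Big).
\end{equation}

\smallskip
\noindent{\it Step 3: the Gaussian integral.}
If $X\sim\mathcal N(0,\gamma)$, $b\in\R$ and $w=2\gamma/N^2<1$, then
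\[
\log E\,e^{X^2/N^2+bX}=-\frac12\log(1-w)+\frac{b^2\gamma}{2(1-w)}\le\frac{\gamma/N^2+b^2\gamma/2}{1-w}.
\]
The covariance matrix $\Gamma$ of $m$ has entries $G(x,y)-g_N\one_{\{x=y\}}\in[0,G(x,y)]$. Its trace is at most $CN^d$. By \eqref{eq:green}, for $x\in\La$ and $\rho>0$,
\begin{equation}\label{eq:row}
\sum_{y\in\La:\,|y-x|\le\rho N}G(x,y)\le G+C\rho^2N^2L^{-d}.
\end{equation}
Taking $\rho=\operatorname{diam}D$ shows that the row sums of $\Gamma$, and hence its eigenvalues, are $o(N^2)$. We apply the one--dimensional bound in an orthonormal eigenbasis of $\Gamma$ and get
\[
\log I_N(f)\le-a_N\sum_{x\in\La}\lambda_x+(1+o(1))\Big(CN^{d-2}+\frac12\sum_{x,y\in\La}\lambda_x\lambda_yG(x,y)\Big).
\]
The two sums are Riemann sums of mesh $L/N$:
\begin{align*}
\frac{a_N}{c^2v_N}\sum_x\lambda_x&=\Big(\frac LN\Big)^d\sum_xf(x/N)\longrightarrow\int_Df,\\
\frac1{c^2v_N}\sum_{x,y}\lambda_x\lambda_yG(x,y)&=\Big(\frac LN\Big)^{2d}\sum_{x,y}f(x/N)f(y/N)\,N^{d-2}G(x,y)\longrightarrow\cE(f).
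\end{align*}
In the second line \eqref{eq:green} applies to the pairs with $|x-y|>\rho N$. By \eqref{eq:row} the other pairs contribute at most $C\rho^2+o(1)$, and $\rho>0$ is arbitrary. Since $N^{d-2}=o(v_N)$, we conclude that
\begin{equation}\label{eq:IJ}
\log I_N(f)\le-c^2v_N\,(J(f)+o(1)).
\end{equation}
Insert this in \eqref{eq:I}, optimize over $f\in\cC$ using \eqref{eq:cap}, and let $c\nearrow1$.
\end{proof}

\begin{cor}\label{th:ubq}
$\bP$--a.s., $\ \limsup_Nv_N^{-1}\log\Prob(\Om)\le-\Capa(D)/2$.
\end{cor}

\begin{proof}
Let $\eta>0$. By Markov's inequality, $\Prob(\Om)>e^{\eta v_N}\,\bP\otimes\Prob(\Om)$ has $\bP$--probability at most $e^{-\eta v_N}$. This is summable, so the Borel--Cantelli lemma applies.
\end{proof}

The two propositions and their corollaries give \eqref{eq:main}. The proof of Theorem~\ref{th:main} is complete.

\section{Entropic repulsion: the height of the interface}\label{sec:height}

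\begin{pro}\label{th:dev}
For every $\eps\in(0,1)$,
\[
\limsup_{N\to\infty}\frac1{v_N}\log\bP\otimes\Prob\big(A_N(3\eps)\cap\Om\big)<-\frac{\Capa(D)}2 .
\]
\end{pro}

\begin{proof}
For a constant $s>0$ we have $J(f+s)+J(f-s)=2J(f)-s^2\cE(1)$, and $J(f-s)\le\Capa(D)/2$ by \eqref{eq:cap}. Hence $\sup_{f\in\cC}J(f+s)\ge\Capa(D)/2-s^2\cE(1)$. Let $|D|$ be the volume of $D$. We can therefore choose $s$ small, then $f\in\cC$, then $c\in(1-\eps,1)$, so that
\begin{equation}\label{eq:choice}
c^2\big(J(f+s)+s\eps|D|\big)>\Capa(D)/2 .
\end{equation}

We use the notation of Section~\ref{sec:ub} with these $c$ and $f$. On $A_N(3\eps)$ the average of $|\s_x-a_N|$ over $D_N$ is at least $2\eps a_N$. As $z$ varies, the $L^d$ sets $\La$ partition $D_N$. So for one of them at least one of the events
\[
F=\Big\{\sum_{x\in\La}|m_x-a_N|\ge\eps a_N|\La|\Big\},\qquad
F'=\Big\{\sum_{x\in\La}|\xi_x|\ge\eps a_N|\La|\Big\}
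\]
occurs. The second is negligible: for large $N$ we have $\Prob(F')\le(e^{-\eps a_N}\E e^{|\xi_x|})^{|\La|}\le e^{-|\La|}$, and $|\La|=(|D|+o(1))(N/L)^d$, so that $|\La|/v_N\to\infty$.

For the first, let $\mu=s\,a_NL^dN^{-2}$. For large $N$ the first inequality in \eqref{eq:parabola} holds with $\lambda=\lambda_x+2\mu$. Since $|t-a_N|=(t-a_N)+2(a_N-t)^+$, it gives
\[
-p_N\one_{\{t\le a_N\}}\le-\mu|t-a_N|+\frac{t^2}{N^2}+(\lambda_x+\mu)(t-a_N).
\]
The weights $\lambda_x+\mu$ are those associated with $f+s\in\cC$, and $F$ depends only on $m$. So \eqref{eq:cond} and \eqref{eq:IJ} yield
\[
\bP\otimes\Prob(F\cap\Om)\le e^{-\mu\eps a_N|\La|}\,I_N(f+s)
\le\exp\Big(-c^2v_N\big(J(f+s)+s\eps|D|+o(1)\big)\Big).
\]
Sum over the $L^d=e^{o(v_N)}$ choices of $\La$ and use \eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
By the argument of Corollary~\ref{th:ubq}, a.s.\ the bound of Proposition~\ref{th:dev} holds with $\Prob$ in place of $\bP\otimes\Prob$, for all rational $\eps\in(0,1)$. Divide by $\Prob(\Om)$ and apply Proposition~\ref{th:lb}. The events $A_N(\eps)$ decrease in $\eps$, so all $\eps>0$ are covered.
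\end{proof}

\section{The sub--Gaussian and super--Gaussian walls}\label{sec:other}

Apart from H.1, Sections~\ref{sec:lb}--\ref{sec:height} used only the following facts about $\sg$ and $h_N$:
\begin{itemize}
\item $\sg_0^+$ has all moments, $h_N\nearrow\infty$ and $h_N=N^{o(1)}$;
\item the probability in Lemma~\ref{th:site} is $N^{-\kappa(c)+o(1)}$, with $\kappa(c)<2$ for $c<1$ and $\kappa(c)>2$ for $c>1$.
\end{itemize}
The first is clear in both cases of Theorem~\ref{th:other}. It remains to check the second. Let $t=c\,h_N$.

\subsection{The sub--Gaussian wall}
Choose $M<\infty$ with $\bP(\sg_0>-M)>0$. Then
\[
P(\sg_0-\zeta_N>t)\ge\bP(\sg_0>-M)\,P(-\zeta_N>t+M)=N^{-2c^2+o(1)} .
\]
The argument for the upper bound in Lemma~\ref{th:site} now applies with every $Q>0$, and gives the bound $\exp(-(1+o(1))\,t^2/(2(G+Q)))$. Letting $Q\searrow0$ we obtain $\kappa(c)=2c^2$.

\subsection{The super--Gaussian wall}
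For $\eta\in(0,1)$,
\[
\tfrac12\,\bP(\sg_0>t)\le P(\sg_0-\zeta_N>t)\le\bP(\sg_0>(1-\eta)t)+P(-\zeta_N>\eta t).
\]
Since $t^2/\log N\to\infty$, the last term decays faster than any power of $N$. By hypothesis $\bP(\sg_0>b\,h_N)=N^{-2b^{2\beta}+o(1)}$ for every $b>0$. Letting $\eta\searrow0$ we obtain $\kappa(c)=2c^{2\beta}$. This proves Theorem~\ref{th:other}. \qed

\end{document}
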